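\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\hopf}{\mathtt H}
\newcommand{\toba}{\mathscr B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ydh}{{}^{H}_{H}\mathcal{YD}}
\newcommand{\ydl}{{}^{L}_{L}\mathcal{YD}}
\newcommand{\ydk}{{}^{K}_{K}\mathcal{YD}}
\newcommand{\ydG}{{}^{\ku G}_{\ku G}\mathcal{YD}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
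\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}
\newtheorem{step}{Step}

\begin{document}

\title[Hopf algebras with basic Hopf coradical]
{On the diagram of a Hopf algebra with basic Hopf coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Angiono proved that the diagram of a finite-dimensional Hopf algebra whose Hopf coradical is basic, with abelian group of characters, is the Nichols algebra of a semisimple Yetter-Drinfeld module. We give a short proof of their theorem. Generation in degree one for pointed Hopf algebras is applied to a single braided Hopf algebra and to its dual, and all the assertions follow at once. The explicit description of liftings, the Verma modules and the filtered Yetter-Drinfeld modules of the original argument are not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
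\tableofcontents

\section{Introduction}

\subsection{The context}
The base field $\ku$ is algebraically closed of characteristic $0$. The coradical of a Hopf algebra $\hopf$ with bijective antipode generates a Hopf subalgebra $\hopf_{[0]}$, the \emph{Hopf coradical}. By \cite{AC}, the subspaces
\begin{align}\label{eq:standard}
\hopf_{[n]} &= \Delta^{-1}\big(\hopf_{[n-1]} \ot \hopf + \hopf \ot \hopf_{[0]}\big), & n &\geq 1,
\end{align}
form with $\hopf_{[0]}$ an exhaustive Hopf algebra filtration, and $\gr \hopf \simeq R \# \hopf_{[0]}$. Here $R = \oplus_{n \ge 0} R^n$, the \emph{diagram} of $\hopf$, is a connected graded Hopf algebra in the category of Yetter-Drinfeld modules over $\hopf_{[0]}$.

To classify the finite-dimensional Hopf algebras with a given Hopf coradical, one first needs to know their diagrams. Following work of Garc\'ia and Giraldi on a Hopf coradical of dimension $8$ \cite{GG}, Andruskiewitsch and Angiono determined the diagrams when $\hopf_{[0]}$ is basic with abelian group of characters \cite[Theorem 1.3]{AA}. The purpose of this note is to give a simpler proof of that theorem. For the complementary question of which basic Hopf algebras are generated by their coradical, see \cite{XH}.

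\subsection{Basic Hopf algebras}\label{subsec:basic}
We recall the setting of \cite[\S 1.2]{AA}. Consider a finite-dimensional Hopf algebra $L$ which is \emph{basic}, meaning that $B = L^*$ is pointed. Write $G = G(B) = \Hom_{\mathrm{alg}}(L, \ku)$, and denote by $V \in \ydG$ the infinitesimal braiding of $B$. Two conditions are relevant:
\begin{align}
\label{eq:gen}
&\text{\parbox{0.8\textwidth}{All finite-dimensional pointed Hopf algebras with group of group-likes $G$ are generated by their group-like and skew-primitive elements.}}
\\[4pt]
\label{eq:cocycle}
&\text{\parbox{0.8\textwidth}{The Hopf algebras $B$ and $\gr B$ are cocycle deformations of each other.}}
\end{align}
Both are theorems when $G$ is abelian: \eqref{eq:gen} is \cite[Theorem 4.15]{An} and \eqref{eq:cocycle} is \cite[Theorem 1.1]{AnG}.

These conditions are needed already to formulate the result. By \eqref{eq:gen}, $\gr B$ is isomorphic to
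\begin{align*}
K := \toba(V) \# \ku G.
\end{align*}
The braided category of Yetter-Drinfeld modules is invariant under duality and under cocycle deformation. So \eqref{eq:cocycle} provides mutually inverse equivalences of braided tensor categories
\begin{align*}
\Fc&: \ydl \to \ydk, & \Gc&: \ydk \to \ydl.
\end{align*}
They preserve dimensions, direct sums, graded Hopf algebras and Nichols algebras. Finally, each $\lambda \in \Irr \ydG$ gives rise to an object
\begin{align*}
L(\lambda) = \ad_c \toba(V)(\lambda) \subseteq \toba(V \oplus \lambda)
\end{align*}
of $\ydk$, whose structure is recalled in \S \ref{subsec:coinvariants}.

\subsection{The main result}
For abelian $G$, the next statement is \cite[Theorem 1.3]{AA}.

\begin{theorem}\label{thm:main}
Let $L$, $G$ and $V$ be as above. Suppose that $G$ is abelian or, more generally, that \eqref{eq:gen} and \eqref{eq:cocycle} hold. For a Hopf algebra $\hopf$ with Hopf coradical $L$ and diagram $R$, the following conditions are equivalent:
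\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{item:main-a} $\dim \hopf < \infty$, that is, $\dim R < \infty$.

\item\label{item:main-b} There are $\lambda_1, \dots, \lambda_t \in \Irr \ydG$ such that
\begin{align}\label{eq:finite}
\dim \toba(V \oplus \lambda_1 \oplus \dots \oplus \lambda_t) < \infty
\end{align}
and $R \simeq \toba(\Zc)$, where $\Zc$ is the semisimple object $\Gc(L(\lambda_1)) \oplus \dots \oplus \Gc(L(\lambda_t))$ of $\ydl$.
\end{enumerate}
\end{theorem}

The equivalence $\Gc$ reduces it to a statement about $K$, in which nothing is assumed on generators or on primitive elements.

\begin{theorem}\label{thm:K}
Let $G$ be a finite group satisfying \eqref{eq:gen}, let $V \in \ydG$ with $\dim \toba(V) < \infty$, and let $K = \toba(V) \# \ku G$. If $S$ is a finite-dimensional connected graded Hopf algebra in $\ydk$, then
\begin{align*}
S \simeq \toba\big(L(\lambda_1) \oplus \dots \oplus L(\lambda_t)\big)
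\end{align*}
as Hopf algebras in $\ydk$, for some $\lambda_1, \dots, \lambda_t \in \Irr \ydG$ satisfying \eqref{eq:finite}.
\end{theorem}

Here is the idea. Write $S \# K = X \# \ku G$, with $X$ a Hopf algebra in $\ydG$. Condition \eqref{eq:gen} applies not only to $X \# \ku G$ but also to $X^* \# \ku G$. Thus $X$ and $X^*$ are both generated by primitive elements, and this forces $X$ to be a Nichols algebra $\toba(V \oplus U)$. Then $S$ is recovered by taking coinvariants, and the $\lambda_i$ are the simple summands of $U$.

\subsection{Relation with earlier work}
The proof in \cite{AA}, the only previous one that we know, establishes three facts in succession: $R^1$ is semisimple; the subalgebra generated by $R^1$ is a Nichols algebra; this subalgebra is $R$. Besides \eqref{eq:gen} and \eqref{eq:cocycle}, it uses Verma modules over the Drinfeld double of $K$, filtered Yetter-Drinfeld modules, and a dimension formula for Hopf subalgebras of pointed Hopf algebras \cite[Lemma 3.6]{AA}. The first two facts depend on that formula, which is derived from the minimal presentations of Nichols algebras of diagonal type and from the recursive description of their liftings. Passing to the dual makes all these tools unnecessary. It also removes the need for $G$ to be abelian: for instance, Theorem \ref{thm:K} covers all groups of odd order, since they satisfy \eqref{eq:gen} by \cite{AHV}.

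Apart from textbook material, we quote only the two theorems that enter the formulation of the result. We use \eqref{eq:cocycle} solely for the existence of $\Fc$ and $\Gc$. Angiono's theorem \eqref{eq:gen} is deep and, as in \cite{AA}, it is not reproved. It cannot be dispensed with, because it is equivalent to the case $V = 0$ of Theorem \ref{thm:main}. The contribution of \cite{AA} is the passage from $V = 0$ to arbitrary $V$, and this is proved here in full.

Our auxiliary statements are known, and we include their short proofs. Proposition \ref{prop:coinvariants} combines \cite[Proposition 8.6]{HS} with \cite[Lemma 3.3 and Proposition 3.5]{AHS}, and its proof follows the standard lines; see also \cite[Proposition 2.10]{AA}, and \cite{Li} for a categorical version. Lemma \ref{lemma:duality} is due to Meir \cite[Lemma 3.2]{Me}, the graded case being in \cite[Lemma 5.5]{AS1}. We prove it with the familiar observation that the radical of a Hopf pairing of tensor algebras is homogeneous, cf.\ \cite[Chapter 1]{Lu}. Proposition \ref{prop:X-nichols} is a case of \cite[Theorem 1.7]{Me}. For abelian $G$ it can also be deduced from \cite{An} and the rigidity theorem of \cite{AKM}; compare \cite[\S 5]{Le}. What is new here is the observation that these facts apply to $X$, and that they yield the whole of Theorem \ref{thm:main}.

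\medbreak
Section \ref{sec:decompositions} describes the coinvariants of $\toba(V \oplus U) \# \ku G$ over $K$. The two theorems are proved in Section \ref{sec:diagram}.

\subsubsection*{Notations}
Gradings are indexed by the non-negative integers. The homogeneous components of a graded Hopf algebra $S$ in $\ydh$ are subobjects, and $S$ is \emph{connected} if $S^0 = \ku$. We write $\Pc(S)$ for the subobject of primitive elements; it is graded whenever $S$ is. If $g$ is a group-like element of a Hopf algebra $A$, then $\Pc_{g,1}(A) = \{x \in A: \Delta(x) = x \ot 1 + g \ot x\}$. The symbols $\Ss$ and $\delta$ stand for antipodes and coactions, and $\Irr$ for the set of isomorphism classes of simple objects. The category $\ydG$ is semisimple, as $G$ is finite.

\section{Nichols algebras from decompositions}\label{sec:decompositions}

\subsection{Preliminaries}
Let $H$ be a Hopf algebra with bijective antipode. The facts on Nichols algebras and bosonization collected here can be found in \cite[\S\S 1, 2]{AS2}.

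The \emph{Nichols algebra} of $W \in \ydh$ is the unique connected graded Hopf algebra $\toba(W)$ in $\ydh$ that is generated by $\toba^1(W) = W$ and has $\Pc(\toba(W)) = W$. It depends functorially on $W$. It is a quotient of the tensor algebra $T(W)$, regarded as a graded Hopf algebra in $\ydh$ with $W$ primitive.

Let $A$ be a Hopf algebra containing $H$ as a Hopf subalgebra, and let $\pi: A \to H$ be a Hopf algebra map with $\pi_{|H} = \id$. By the theorem of Radford and Majid, the subalgebra
\begin{align*}
S = A^{\co \pi} = \{a \in A: a_{(1)} \ot \pi(a_{(2)}) = a \ot 1\}
\end{align*}
is a Hopf algebra in $\ydh$, with action $(\ad h)(s) = h_{(1)} s \Ss(h_{(2)})$ and coaction $\delta = (\pi \ot \id)\Delta$, and the multiplication $S \# H \to A$ is an isomorphism of Hopf algebras. Conversely, each Hopf algebra $S$ in $\ydh$ is recovered in this way from $A = S \# H$ and $\pi = \varepsilon \ot \id$. The comultiplication $s \mapsto s^{(1)} \ot s^{(2)}$ of $S$ is related to that of $A$ by
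\begin{align}\label{eq:smash}
\Delta(sh) &= s^{(1)} (s^{(2)})_{(-1)} h_{(1)} \ot (s^{(2)})_{(0)} h_{(2)}, & s &\in S,\ h \in H.
\end{align}
We shall use two consequences:
\begin{align}
\label{eq:prim-up}
z \in \Pc(S) &\implies \Delta(z) = z \ot 1 + \delta(z);
\\
\label{eq:prim-down}
g \in G(H),\ x \in \Pc_{g,1}(A) &\implies x \in \Pc(S) + H.
\end{align}
The first is immediate. For the second, \eqref{eq:smash} shows that $\vartheta = \id \ot \varepsilon: S \# H \to S$ is a coalgebra map and that $a = \vartheta(a_{(1)}) \pi(a_{(2)})$ for all $a \in A$. Since $\vartheta(g) = \vartheta(1) = 1$, the element $\vartheta(x)$ is primitive and $x = \vartheta(x) + \pi(x)$.

Finally, by \cite[Lemma 5.3.4]{Mo},
\begin{align}\label{eq:coradical}
\text{a graded coalgebra $C = \oplus_{n \ge 0} C^n$ has the same coradical as $C^0$.}
\end{align}

\subsection{The algebra of coinvariants}\label{subsec:coinvariants}
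From now on $G$ is a finite group, $V \in \ydG$ has $\dim \toba(V) < \infty$, and $K = \toba(V) \# \ku G$. The coradical of $K$ is $\ku G$ by \eqref{eq:coradical}. For $U \in \ydG$, let
\begin{align*}
\pi_U: A_U := \toba(V \oplus U) \# \ku G \longrightarrow K
\end{align*}
be the Hopf algebra map that is the identity on $K$ and vanishes on $U$. Then $S_U := A_U^{\co \pi_U}$ is a Hopf algebra in $\ydk$. It contains $U$, and its coaction restricts to the given coaction of $U$. Set
\begin{align*}
Z_U := (\ad K)(U) = \ad_c \toba(V)(U) \subseteq S_U.
\end{align*}
By definition, $L(\lambda) = Z_{\lambda}$ for $\lambda \in \Irr \ydG$.

\begin{prop}[\cite{AHS,HS}]\label{prop:coinvariants}
Let $U = \lambda_1 \oplus \dots \oplus \lambda_t$, with $\lambda_i \in \Irr \ydG$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{item:coinv-a} $Z_U$ is a subobject of $S_U$ in $\ydk$, and $S_U \simeq \toba(Z_U)$. In particular,
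\begin{align}\label{eq:dimension}
\dim \toba(V \oplus U) = \dim \toba(Z_U) \dim \toba(V).
\end{align}

\item\label{item:coinv-b} Each $L(\lambda_i)$ is simple, and $Z_U \simeq L(\lambda_1) \oplus \dots \oplus L(\lambda_t)$ in $\ydk$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the subscript $U$. The automorphisms $\id_V \oplus\, c \id_U$, $c \in \ku^{\times}$, extend to $A$ by functoriality. They define a Hopf algebra grading of $A$ with $A^0 = K$ and $U \subseteq A^1$, and $\pi$ is the projection onto $A^0$. Hence $S$ is a connected graded Hopf algebra in $\ydk$, with $S^n = S \cap A^n$, and $U \subseteq Z \subseteq S^1 \subseteq \Pc(S)$.

\begin{step}\label{step:generation}
The algebra $S$ is generated by $Z$; consequently $Z = S^1$.
\end{step}

The subalgebra $S'$ generated by $Z$ is stable under $\ad K$. As $hs = (\ad h_{(1)})(s)\, h_{(2)}$ for $h \in K$ and $s \in S'$, the subspace $S'K$ is a subalgebra of $A$. It contains $K$ and $U$, so $S'K = A$. The multiplication $S \ot K \to A$ is bijective, whence $S' = S$.

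\begin{step}\label{step:socle}
Every non-zero $K$-subcomodule $N$ of $\Pc(S)$ satisfies $N \cap U \neq 0$.
\end{step}

Since $K$ has coradical $\ku G$, there are $0 \neq z \in N$ and $g \in G$ with $\delta(z) = g \ot z$. Then $z \in \Pc_{g,1}(A)$ by \eqref{eq:prim-up}. Now \eqref{eq:prim-down}, applied to $A = \toba(V \oplus U) \# \ku G$, gives $z \in U + V + \ku G \subseteq U \oplus K$. But $\pi(z) = \varepsilon(z) 1 = 0$, because $z \in \Pc(S)$. So $z \in U$.

\medbreak
\ref{item:coinv-a} For $n \geq 2$, the subcomodule $\Pc(S) \cap S^n$ meets $U \subseteq S^1$ trivially, so it is zero by Step \ref{step:socle}. Thus $\Pc(S) = S^1$, and $S \simeq \toba(Z)$ by Step \ref{step:generation}. Formula \eqref{eq:dimension} follows from $A \simeq S \# K$.

\ref{item:coinv-b} Suppose first that $U = \lambda$ is simple, and let $N$ be a non-zero subobject of $L(\lambda)$. By Step \ref{step:socle}, $N \cap \lambda$ is a non-zero subobject of $\lambda$ in $\ydG$. Hence $N$ contains $\lambda$, and therefore $(\ad K)(\lambda) = L(\lambda)$. So $L(\lambda)$ is simple.

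In general, a morphism $f: U \to U'$ in $\ydG$ extends to a Hopf algebra map $A_U \to A_{U'}$ that is the identity on $K$ and commutes with the projections onto $K$. This map restricts to the morphism $Z_U \to Z_{U'}$ in $\ydk$ given by $(\ad h)(u) \mapsto (\ad h)(f(u))$, which depends additively on $f$. Being an additive functor, $U \mapsto Z_U$ preserves finite direct sums.
\end{proof}

\section{Duality and the diagram}\label{sec:diagram}

\subsection{Generation by primitive elements}
Let $X$ be a finite-dimensional Hopf algebra in $\ydG$. The dual object $X^*$ is again a Hopf algebra in $\ydG$, see e.g.\ \cite[\S 5]{AS1}. Its unit is $\varepsilon$, and
\begin{align}\label{eq:dual}
(ff')(x) &= f(x^{(2)}) f'(x^{(1)}), & f(xy) &= f^{(2)}(x) f^{(1)}(y),
\end{align}
for $f, f' \in X^*$ and $x, y \in X$. If $X$ is graded, then so is $X^*$, with components $(X^n)^*$.

\begin{lemma}[\cite{Me}]\label{lemma:duality}
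If $X$ and $X^*$ are both generated by their primitive elements, then the identity of $W = \Pc(X)$ extends to an isomorphism $\toba(W) \simeq X$ of Hopf algebras in $\ydG$.
\end{lemma}

\begin{proof}
The inclusion of $W$ extends to a surjective morphism $\varphi: T(W) \to X$ of Hopf algebras in $\ydG$. Say that a linear form on $T(W)$ has degree $n$ if it vanishes on $T^m(W)$ for all $m \neq n$. The kernel of such a form is a graded subspace.

By \eqref{eq:dual}, any $f \in \Pc(X^*)$ satisfies $f(xy) = f(x) \varepsilon(y) + \varepsilon(x) f(y)$. So $f$ vanishes on $1$ and on $(\ker \varepsilon)^2$, and $f \circ \varphi$ has degree $1$. Since $\varphi$ is a coalgebra map and $T(W)$ is a graded coalgebra, $(f_1 \cdots f_n) \circ \varphi$ has degree $n$ for all $n \geq 0$ and $f_1, \dots, f_n \in \Pc(X^*)$. The products $f_1 \cdots f_n$ span $X^*$, hence
\begin{align*}
\ker \varphi = \bigcap_{n \geq 0}\ \bigcap_{f_1, \dots, f_n \in \Pc(X^*)} \ker \big((f_1 \cdots f_n) \circ \varphi\big)
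\end{align*}
is graded. Therefore $X = \oplus_{n \geq 0}\, \varphi(T^n(W))$ is a connected graded Hopf algebra in $\ydG$, generated by its component of degree one, which is $W = \Pc(X)$. These are the defining properties of $\toba(W)$.
\end{proof}

\begin{prop}\label{prop:X-nichols}
Assume that $G$ satisfies \eqref{eq:gen}. Let $X = \oplus_{n \geq 0} X^n$ be a finite-dimensional graded Hopf algebra in $\ydG$ with $X^0 = \toba(V)$. Then the identity of $\Pc(X)$ extends to an isomorphism $\toba(\Pc(X)) \simeq X$ of Hopf algebras in $\ydG$.
\end{prop}

\begin{proof}
Let $Y$ be either $X$ or $X^*$. The coalgebra $Y \# \ku G$ is graded, with $Y^0 \# \ku G$ in degree $0$. Now $Y^0$ is $\toba(V)$ or $\toba(V)^*$, so $Y^0 \# \ku G$ has a grading of its own, with $\ku G$ in degree $0$. Using \eqref{eq:coradical} twice, we see that $Y \# \ku G$ is pointed with group $G$.

Every skew-primitive element of $Y \# \ku G$ lies in $\Pc_{g,1}(Y \# \ku G)\,h$ for some $g, h \in G$. Thus \eqref{eq:gen} and \eqref{eq:prim-down} imply that $Y \# \ku G$ is generated by $\Pc(Y)$ and $G$. The subalgebra $Y'$ generated by $\Pc(Y)$ is $G$-stable, so $Y' \# \ku G$ is a subalgebra containing these generators. Hence $Y' = Y$, and Lemma \ref{lemma:duality} applies.
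\end{proof}

\subsection{Graded Hopf algebras over $K$}

\begin{proof}[Proof of Theorem \ref{thm:K}]
The Hopf algebra $A = S \# K$ is graded by $A^n = S^n \# K$. We have $A^0 = K$ and $S = A^{\co \pi}$, where $\pi$ is the projection onto $A^0$. Let $p: K \to \ku G$ be the canonical projection and set
\begin{align*}
X &= A^{\co (p\pi)}, & &\text{so that} & A &\simeq X \# \ku G.
\end{align*}
As $p\pi$ vanishes in positive degrees, $X$ is a graded Hopf algebra in $\ydG$, with $X^n = X \cap A^n$. In particular $X^0 = K^{\co p} = \toba(V)$. The graded object $\Pc(X)$ has $\Pc(\toba(V)) = V$ in degree $0$, so
\begin{align*}
\Pc(X) &= V \oplus U, & &\text{where} & U &= \oplus_{n \geq 1} \big(\Pc(X) \cap X^n\big) \subseteq \ker \pi.
\end{align*}

By Proposition \ref{prop:X-nichols}, $\toba(V \oplus U) \simeq X$. Bosonizing, we get an isomorphism of Hopf algebras $\psi: A_U \to A$ that is the identity on $G$, $V$ and $U$. It is then the identity on $K$. Moreover $\pi \psi = \pi_U$, since both algebra maps are the identity on $K$ and vanish on $U$. Hence $\psi$ restricts to an isomorphism $S_U \simeq S$ of Hopf algebras in $\ydk$.

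Decompose $U = \lambda_1 \oplus \dots \oplus \lambda_t$ into simple objects of $\ydG$. Then \eqref{eq:finite} holds because $\dim X < \infty$, and $S \simeq S_U \simeq \toba(L(\lambda_1) \oplus \dots \oplus L(\lambda_t))$ by Proposition \ref{prop:coinvariants}.
\end{proof}

\subsection{The diagram}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\lambda_1, \dots, \lambda_t \in \Irr \ydG$, write $Z = L(\lambda_1) \oplus \dots \oplus L(\lambda_t)$ and $\Zc = \Gc(Z)$, so that $\toba(\Zc) \simeq \Gc(\toba(Z))$. By Proposition \ref{prop:coinvariants}, $Z$ is semisimple, and hence so is $\Zc$.

\smallbreak
\ref{item:main-b} $\implies$ \ref{item:main-a}: Proposition \ref{prop:coinvariants} and \eqref{eq:finite} give $\dim R = \dim \toba(Z) < \infty$, and $\dim \hopf = \dim R \dim L$.

\smallbreak
\ref{item:main-a} $\implies$ \ref{item:main-b}: $\Fc(R)$ is a finite-dimensional connected graded Hopf algebra in $\ydk$. By Theorem \ref{thm:K}, $\Fc(R) \simeq \toba(Z)$ for some $\lambda_1, \dots, \lambda_t$ satisfying \eqref{eq:finite}. Applying $\Gc$, we obtain an isomorphism $\toba(\Zc) \to R$ of Hopf algebras in $\ydl$.

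We check that this isomorphism is also graded. Let $n \geq 2$. By \eqref{eq:standard}, $\hopf_{[n-1]}$ is the kernel of the map $\hopf \to \hopf/\hopf_{[n-2]} \ot \hopf/\hopf_{[0]}$ induced by $\Delta$. So the component $\gr^n \hopf \to \gr^{n-1} \hopf \ot \gr^1 \hopf$ of the comultiplication is injective. By \eqref{eq:prim-up} it vanishes on $\Pc(R) \cap R^n$, which is therefore zero. Thus the isomorphism sends $\Zc$ into $\Pc(R) = R^1$, and it preserves degrees because $\Zc$ generates $\toba(\Zc)$.
\end{proof}

\begin{obs}
The two intermediate theorems of \cite{AA} are recovered as well. The finiteness criterion \cite[Theorem 1.1]{AA} follows from Proposition \ref{prop:coinvariants}. For the semisimplicity theorem \cite[Theorem 1.2]{AA}, let $M \in \ydl$ with $\dim \toba(M) < \infty$. Apply Theorem \ref{thm:K} to $S = \toba(\Fc(M))$ and take primitive elements. This gives $\Fc(M) \simeq L(\lambda_1) \oplus \dots \oplus L(\lambda_t)$, so $M$ is semisimple.
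\end{obs}

\end{document}
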